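\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cu}[1]{\langle #1\rangle}

\title[The optimal extension for $\bigoplus\Z/p\Z$ actions]{The optimal extension in the structure theorem for Host--Kra factors of $\bigoplus_{p\in P}\Z/p\Z$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

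\begin{document}

\begin{abstract}
Let $P$ be a countable multiset of primes and $G=\bigoplus_{p\in P}\Z/p\Z$. Shalom proved that, for some $m$ depending on $k$, every ergodic $G$-system of order $<k+1$ is a factor of an ergodic $\bigoplus_{p\in P}\Z/p^m\Z$-system which is an inverse limit of finite dimensional $k$-step nilpotent systems. We show that for $k\geq2$ one can take $m=k-1$. If $P$ is unbounded then no smaller value works, even if nilpotent Polish groups of arbitrary step and dimension are allowed. More generally, we determine all countable abelian groups $H$ and surjections $H\to G$ for which the structure theorem holds: for all but finitely many $p$, the elements of $H$ annihilated by $p^{k-2}$ must lie in the kernel. We obtain a similar criterion for the groups $\bigoplus_{p\in P}\Z/p^{a_p}\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The Host--Kra factors of a measure preserving system control its multiple ergodic averages along cubes and arithmetic progressions. For $\Z$-actions they are inverse limits of nilsystems, by the work of Host and Kra \cite{HK} and of Ziegler \cite{Z}. For $\mathbb F_p^\omega$-actions they were described by Bergelson, Tao and Ziegler \cite{BTZ} in terms of phase polynomials. Shalom \cite{Sh1,Sh2} studied the groups $G=\bigoplus_{p\in P}\Z/p\Z$, where both kinds of behavior occur together. His structure theorem involves homogeneous spaces of finite dimensional nilpotent groups, and it applies after $G$ is enlarged to $\bigoplus_{p\in P}\Z/p^m\Z$ for an unspecified $m$ which depends on the order of the system. He left open whether this enlargement is needed. In this paper we find the least possible $m$, and we characterize all the enlargements of $G$ for which the theorem is true.

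\medskip
\textbf{Conventions:} Probability spaces are standard. If $H$ is a countable abelian group, an $H$-system is a probability space with a measure preserving action $(T_h)_{h\in H}$. As in \cite{Sh2}, an ergodic system is of \emph{order $<k+1$} if the Gowers--Host--Kra seminorm $\|\cdot\|_{U^{k+1}}$ is a norm on it. We write $\T=\R/\Z$ additively, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x\in\T$ to $0$. For a function $f$ with values in an abelian group we set $\Delta_tf=f\circ t-f$ and $\Delta_h=\Delta_{T_h}$. We call $f$ a \emph{polynomial of degree at most $r$} if $\Delta_{h_0}\cdots\Delta_{h_r}f=0$ for all $h_0,\dots,h_r$. The direct sum of copies of $A$ indexed by $I$ is $A^{(I)}$. ``Almost all primes'' means all but finitely many.

\medskip
Several related results are known. Systems of order $<3$ need no extension at all. This is due to Shalom \cite{Sh1,Sh2} for the groups above, and Jamneshan, Shalom and Tao \cite{JST1} represented such systems as inverse limits of $2$-step homogeneous systems for every countable abelian group. For groups of bounded exponent, the same three authors \cite{JST3} proved that a system of order $<k+1$ is a factor of a $k$-step homogeneous system with the same acting group. This covers the case where $P$ is bounded. For unbounded $P$ and $k\geq3$ we know of no earlier explicit value of $m$, and of no lower bound.

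A second approach goes through the nilspaces of Antol\'in Camarena and Szegedy \cite{ACS}. Candela and Szegedy \cite{CS} showed that the Host--Kra factors are compact nilspaces. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS1} proved that minimal $\Z^\omega$-systems of finite order are factors of inverse limits of orbit closures of polynomial maps into nilmanifolds, and more recently \cite{CGS2} that every compact nilspace of finite rank embeds in a nilmanifold. Ackelsberg, Jamneshan and Shalom \cite{AJS} realized these orbit closures as subsystems of homogeneous systems. These results do not give a homogeneous ergodic extension, but they are the starting point of our construction. Our upper bound for $m$ uses the preprints \cite{CGS2} and \cite{JST3} as black boxes, and the lower bound uses neither. The results we quote are stated in Appendix \ref{background}.

\section{Main results}

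We work with a slightly larger class of groups. For every prime $p$ let $q_p>1$ be a power of $p$ and let $I_p$ be an at most countable set, possibly empty. Throughout the paper
\begin{equation}\label{group}
G=\bigoplus_pG_p,\qquad G_p=(\Z/q_p\Z)^{(I_p)}.
\end{equation}
For $m\geq1$ we put $G_p^{(m)}=(\Z/q_p^m\Z)^{(I_p)}$ and $G^{(m)}=\bigoplus_pG_p^{(m)}$. The groups $\bigoplus_{p\in P}\Z/p\Z$ are those with $q_p=p$ for all $p$.

\subsection{Extensions and nilpotent systems}

\begin{defn}[Extensions]
Let $\sigma:H\to G$ be a surjective homomorphism of countable abelian groups and let $X$ be an ergodic $G$-system. A \emph{$\sigma$-extension} of $X$ is an ergodic $H$-system which has $X$ as a factor, where $H$ acts on $X$ through $\sigma$. When $\sigma$ is the reduction map $G^{(m)}\to G$ we speak of an \emph{$m$-extension}.
\end{defn}

\begin{defn}[Nilpotent systems]\label{nil:def}
A \emph{translational $H$-system} is a compact coset space $\mG/\Gamma$ of a nilpotent Polish group $\mG$ by a closed subgroup, with a $\mG$-invariant Borel probability measure, on which $H$ acts through a homomorphism $H\to\mG$. Following \cite{Sh2}, it is a \emph{finite dimensional $k$-step nilpotent system} if $\Gamma$ is totally disconnected and $\mG$ is $k$-step nilpotent and finite dimensional. Here the finite dimensional groups form the smallest class which contains the Lie groups and the totally disconnected groups and is stable under closed subgroups and extensions.
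\end{defn}

Every ergodic system $Y$ has a Host--Kra group $\mG(Y)$ (see Appendix \ref{background}). For brevity, we say that $Y$ is a \emph{$k$-step Host--Kra quotient} if it is isomorphic to a finite dimensional $k$-step nilpotent system of the form $\mG(Y)/\Gamma$. The main theorem of \cite{Sh2} reads as follows.

\begin{thm}[Shalom]\label{shalom}
Let $G=\bigoplus_{p\in P}\Z/p\Z$ and let $X$ be an ergodic $G$-system of order $<k+1$. For some $m=O_k(1)$, the system $X$ has an $m$-extension which is the inverse limit of a sequence of $k$-step Host--Kra quotients.
\end{thm}

\subsection{The optimal extension}
Systems of order $<2$ are group rotations, so we assume from now on that $k\geq2$.

\begin{thm}[The optimal value of $m$]\label{optimal}
Let $G=\bigoplus_{p\in P}\Z/p\Z$ and $k\geq2$.
\begin{enumerate}
\item Theorem \ref{shalom} holds with $m=k-1$. If $P$ is bounded, it holds with $m=1$.
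\item If $P$ is unbounded and $1\leq m<k-1$, then there is an ergodic $G$-system of order $<k+1$ no $m$-extension of which is an inverse limit of translational systems.
\end{enumerate}
\end{thm}

A system is a $1$-extension of itself. Thus for unbounded $P$, Theorem \ref{shalom} is false without extensions for every $k\geq3$, which answers the question raised after its statement in \cite{Sh2}. Theorem \ref{optimal} is a special case of our main result.

\begin{thm}[Structure theorem]\label{main}
Let $G$ be as in \eqref{group}, let $k\geq2$, and let $\sigma:H\to G$ be a surjective homomorphism from a countable abelian group. The following are equivalent.
\begin{enumerate}[(i)]
\item Every ergodic $G$-system of order $<k+1$ has a $\sigma$-extension which is the inverse limit of a sequence of $k$-step Host--Kra quotients.
\item Every ergodic $G$-system of order $<k+1$ has a $\sigma$-extension which is the inverse limit of a sequence of translational systems, of any steps.
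\item For almost all primes $p$, the $p$-component $\sigma_p:H\to G_p$ of $\sigma$ lifts to a homomorphism $H\to G_p^{(k-1)}$.
\end{enumerate}
\end{thm}

If $I_p$ is not empty, then $G^{(m)}\to G_p$ lifts to $G_p^{(k-1)}$ exactly when $m\geq k-1$. This gives Theorem \ref{optimal}.

\begin{rem}
When $q_p=p$, Lemma \ref{witness} shows that $\sigma_p$ lifts to $G_p^{(k-1)}$ if $\sigma$ vanishes on $\{h\in H:p^{k-2}h=0\}$, and the converse is clear. By the same lemma, (iii) holds whenever $H$ is torsion free. Any countable torsion abelian group whose Sylow subgroups each have bounded exponent is a quotient of a group of the form \eqref{group}, so we also get a structure theorem for its actions. We do not address whether, for bounded $P$, one can take the extension to be $X$ itself.
\end{rem}

\subsection{Discussion of the main steps in the proof of Theorem \ref{main}}
The implication (i)$\Rightarrow$(ii) is trivial. The first three steps below prove (iii)$\Rightarrow$(i), and the last one proves (ii)$\Rightarrow$(iii).

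\medskip
\textbf{Step 1:} (Section \ref{poly:sec}) By \cite{CS,CGS2}, the system is generated by polynomial maps from $G$ to nilmanifolds $N(\R)/\Lambda$. Such a map splits into local maps $G_p\to N(\Q_p)/\Lambda_p$. The key point is Lemma \ref{key}: for almost all $p$, the local map lifts to a polynomial map from $G_p^{(k-1)}$ to a finite \emph{group} $M_p/K_p$.

\medskip
\textbf{Step 2:} (Section \ref{sol:sec}) These finite groups act on a solenoid $S$ which covers the nilmanifold. This gives a skew product on $B\times S$, where $B$ is a product over the primes of totally disconnected systems provided by \cite{JST3}. When the filtration of $N$ is chosen minimally, the skew product is ergodic and we can compute its cubic measures.

\medskip
\textbf{Step 3:} (Sections \ref{id:sec} and \ref{part1}) The cubic measures show that the Host--Kra group is transitive. We identify the skew product with a quotient of this group and pass to the inverse limit.

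\medskip
\textbf{Step 4:} (Section \ref{part2}) If (iii) fails, we build a system from polynomials on a subgroup of $\Q$. In any translational extension, infinitely many of its eigenfunctions would be equicontinuous. This is impossible, since they are orthogonal.

\section{Periodic polynomial maps}\label{poly:sec}

\subsection{Nilmanifolds and adeles}
A \emph{filtered algebra} is a finite dimensional Lie algebra $\fn$ over $\Q$ with subspaces
$$\fn=\fn_0=\fn_1\supseteq\fn_2\supseteq\dots\supseteq\fn_{k+1}=0,\qquad[\fn_i,\fn_j]\subseteq\fn_{i+j}.$$
For a commutative $\Q$-algebra $R$, let $N(R)$ be $\fn\otimes R$ with the Baker--Campbell--Hausdorff product, which we write multiplicatively. We keep the linear structure as well, and $0$ is the identity element. Subalgebras such as $\fn_i$ or $\fn'$ give subgroups $N_i(R)$ or $N'(R)$.

For $\omega\in\{0,1\}^l$ and $J\subseteq\{1,\dots,l\}$ put $\omega_J=\prod_{j\in J}\omega_j$, and define
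$$\fn^{\cu l}=\Big\{\Big(\sum_J\omega_Jx_J\Big)_{\omega\in\{0,1\}^l}:x_J\in\fn_{|J|}\Big\}.$$
This is the Lie algebra of the Host--Kra cube group $N^{\cu l}$. The alternating sum $\sum_\omega(-1)^{|\omega|}x_\omega$ vanishes on $\fn^{\cu{k+1}}$.

A \emph{nilmanifold} is a space $N(\R)/\Lambda$, where $\Lambda\subseteq N(\Q)$ is a lattice in $N(\R)$. Its \emph{$l$-cubes} are the images of the elements of $N^{\cu l}(\R)$. A map $\varphi$ from an abelian group to the nilmanifold is \emph{polynomial} if all the tuples $(\varphi(h_0+\omega\cdot h))_\omega$ are cubes. We use the following standard fact (see \cite{Can,HKbook}).
\begin{enumerate}
\item[(C)] If two $(i+1)$-cubes agree modulo $N_i(\R)$, then modulo $N_{i+1}(\R)$ they differ by elements $v_\omega$ of the torus $\T_i=N_i(\R)/N_{i+1}(\R)(\Lambda\cap N_i(\R))$ with $\sum_\omega(-1)^{|\omega|}v_\omega=0$. In particular, each vertex of a $(k+1)$-cube is determined by the others.
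\end{enumerate}

Let $\A=\R\times\A_f$ be the ring of adeles. We recall some facts about unipotent groups \cite{PR}. The group $N(\Q)$ is a cocompact lattice in $N(\A)$ and is dense in $N(\A_f)$. The closure of $\Lambda$ in $N(\A_f)$ is a compact open subgroup $\prod_p\Lambda_p$ which meets $N(\Q)$ in $\Lambda$. Hence
\begin{equation}\label{adelic}
N(\R)/\Lambda\longrightarrow N(\Q)\backslash N(\A)/\textstyle\prod_p\Lambda_p,\qquad a\Lambda\mapsto[(a^{-1},0)]
\end{equation}
is a homeomorphism. For $r\in N(\Q)$ it sends $r\Lambda$ to $[(0,r)]$.

A \emph{Lie lattice} is a compact open Lie subring of $N(\Q_p)$. For almost all $p$, the group $\Lambda_p$ is the $\Z_p$-span of a fixed basis of $\fn$ and is a Lie lattice. If $p>k$, the Lazard correspondence \cite{Kh} applies. Thus a Lie lattice is a subgroup, an open ideal is a normal subgroup whose cosets are its additive cosets, and two elements commute modulo such an ideal if and only if their bracket belongs to it.

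An \emph{adapted polynomial} is a map $g:\Z^{(I)}\to N(R)$ of the form
$$g(n)=\sum_{\alpha\neq0}n^\alpha A_\alpha,\qquad A_\alpha\in N_{|\alpha|}(R).$$
Adapted polynomials have degree at most $k$, they form a group under pointwise multiplication, and $(g(n_0+\omega\cdot n))_\omega\in N^{\cu l}(R)$ for all $n_0,\dots,n_l$. Newton's formula $f(n)=\sum_\alpha\binom n\alpha\Delta^\alpha f(0)$ gives the following.
\begin{enumerate}
\item[(N)] Let $p>k$, let $f$ be a polynomial of degree at most $k$ from $\Z^{(I)}$ to a $\Q_p$-vector space, and let $L$ be a $\Z_p$-submodule. If, for some $j\geq0$, all $j$-fold differences of $f$ take values in $L$, then the coefficients of $f$ of degree at least $j$ lie in $L$.
\end{enumerate}

\subsection{Local components}
The next lemma is a form of the Sylow decomposition; compare \cite{JST2} for groups of bounded exponent.

\begin{lem}\label{local}
Let $\varphi:G\to N(\R)/\Lambda$ be polynomial with $\varphi(0)=\Lambda$. There are adapted polynomials $g_p:\Z^{(I_p)}\to N(\Q)$ with the following properties.
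\begin{enumerate}[(a)]
\item The map $n\mapsto g_p(n)\Lambda_p$ defines a map $\varphi_p:G_p\to N(\Q_p)/\Lambda_p$ with finite image.
\item Under \eqref{adelic}, $\varphi(\gamma)=[(0,(\varphi_p(\gamma_p))_p)]$ for all $\gamma=(\gamma_p)_p\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the disjoint union of the $I_p$ and regard $\varphi$ as a map on $\Z^{(I)}$. We first lift it to an adapted polynomial $g:\Z^{(I)}\to N(\R)$. Suppose that $g$ is a lift modulo $N_i(\R)$. By (C), the error modulo $N_{i+1}(\R)$ is a polynomial $\Z^{(I)}\to\T_i$ of degree at most $i$ which vanishes at $0$. Lifting the coefficients of its Newton expansion to $N_i(\R)$, we correct $g$ to a lift modulo $N_{i+1}(\R)$. After $k$ steps we have a lift of $\varphi$.

On any finite set of coordinates $\varphi$ has a period $Q$, so $g(Qn)\in\Lambda$ there. Hence $g$ has rational coefficients. Let $g_p$ be the restriction of $g$ to $\Z^{(I_p)}$. Since $g_p(q_pn)\in\Lambda$ for all $n$, Newton's formula shows that the coefficients of $g_p$ are bounded in $N(\Q_p)$. So are its values, and (a) follows.

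Let $e_i$ be a basis vector with $i\notin I_p$. The sequence $j\mapsto g(n+je_i)\Lambda_p$ has a period prime to $p$. By $p$-adic continuity it also has a period which is a power of $p$, so it is constant. Therefore $g(n)\Lambda_p$ depends only on the coordinates of $n$ in $I_p$, which gives (b).
\end{proof}

The exponent $k-1$ comes from the following lemma.

\begin{lem}\label{key}
Let $p>k\geq2$, let $q$ be a power of $p$ and let $L\subseteq N(\Q_p)$ be a Lie lattice. Let $g:\Z^{(I)}\to N(\Q_p)$ be an adapted polynomial with $g(n+qw)\in g(n)L$ for all $n,w\in\Z^{(I)}$. Then $g$ takes values in a Lie lattice $M$ with
$$q^{k-1}M\subseteq L\subseteq M.$$
\end{lem}

\begin{proof}
Put $L_j=L\cap N_j(\Q_p)$, so that $[L_i,L_j]\subseteq L_{i+j}$, and put $f(t)=g(qt)\in L$. The map $u(n,w)=g(n)^{-1}g(n+qw)$ is an adapted polynomial with values in $L$. By (N) its coefficients lie in $L$, and so
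$$f(t)^{-1}f(t+w)=u(qt,w)\equiv u(0,w)=f(w)\pmod{qL}.$$
Thus $f$ is a homomorphism modulo $qL$. The elements $b_i=f(e_i)$ therefore commute modulo $qL$. It follows that $[b_i,b_j]\in qL_2$ and that $f(t)\equiv\sum_it_ib_i$ modulo $qL$. Applying (N) again, we get $f(t)=\sum_it_ib_i+q\sum_\alpha t^\alpha c_\alpha$ with $c_\alpha\in L_{|\alpha|}$. In other words,
$$g(n)=q^{-1}\sum_in_ib_i+\sum_{\alpha\neq0}n^\alpha q^{1-|\alpha|}c_\alpha.$$
Let $\mathfrak b$ be the $\Z_p$-span of the $b_i$, and set
$$M_0=\sum_{j=1}^kq^{1-j}L_j,\qquad M=q^{-1}\mathfrak b+M_0.$$
We have $[q^{-1}L,M_0]\subseteq M_0$, $[M_0,M_0]\subseteq M_0$ and $[q^{-1}\mathfrak b,q^{-1}\mathfrak b]\subseteq q^{-1}L_2\subseteq M_0$. Hence $M$ is a Lie lattice. It contains $L$ and the values of $g$, and $q^{k-1}M\subseteq L$ because $k\geq2$.
\end{proof}

\begin{rem}\label{period}
In this situation $K=q^{k-1}M$ is a normal subgroup of $M$ which is contained in $L$. By (N), every adapted polynomial with values in $M$ has coefficients in $M$. Modulo $K$, it is therefore a function on $(\Z/q^{k-1}\Z)^{(I)}$.
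\end{rem}

\subsection{Minimal filtrations}
The following definition and lemma are modelled on the factorization of polynomial sequences by Green and Tao \cite{GT}.

\begin{defn}
A family of adapted polynomials $g_p:\Z^{(I_p)}\to N(\Q_p)$, given for almost all $p$, is \emph{irrational} if the following holds. For every $l\geq0$ and every non-zero linear form $\xi:\fn^{\cu l}\to\Q$ which vanishes on commutators, there are infinitely many $p$ for which
\begin{equation}\label{cubepoly}
(n_0,\dots,n_l)\mapsto\xi\big((g_p(n_0+\omega\cdot n))_\omega\big)
\end{equation}
takes a value outside $\Z_p$.
\end{defn}

\begin{lem}\label{irrational}
Let $N(\R)/\Lambda$ be a nilmanifold and let $g_p:\Z^{(I_p)}\to N(\Q_p)$ be adapted polynomials. There are a filtered algebra $\fn'\subseteq\fn$, with $\fn'_j\subseteq\fn_j$ for all $j$, and an irrational family $g'_p:\Z^{(I_p)}\to N'(\Q_p)$ such that $g'_p\Lambda_p=g_p\Lambda_p$ for almost all $p$.
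\end{lem}

\begin{proof}
Among all $\fn'$ and $(g'_p)$ which satisfy the requirements other than irrationality, choose one with $\sum_{j\geq1}\dim\fn'_j$ minimal. Suppose that some $\xi$ violates irrationality. For $x\in\fn'_{|J|}$ put $\xi_J(x)=\xi((\omega_Jx)_\omega)$. The function \eqref{cubepoly} for $g'_p$ equals
$$\sum_J\xi_J\Big(\Big(\prod_{j\in J}\Delta_{n_j}\Big)g'_p(n_0)\Big).$$
By setting some of the $n_j$ equal to $0$ and using inclusion--exclusion, we see that each summand takes values in $\Z_p$ for almost all $p$.

Choose $J$ with $\eta=\xi_J\neq0$, and let $i=\max(|J|,1)$. Then $\eta$ is a linear form on $\fn'_i$. It vanishes on $[\fn'_j,\fn'_{i-j}]$ for $0\leq j\leq i$, since $[\omega_{J_1}x,\omega_{J_2}y]=\omega_{J_1\cup J_2}[x,y]$. Hence it vanishes on $[\fn'_a,\fn'_b]$ whenever $a+b\geq i$. We therefore obtain a smaller filtered algebra by setting $\fn''_j=\fn'_j$ for $1\leq j<i$ and $\fn''_j=\fn'_j\cap\ker\eta$ for $j\geq i$.

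For $j\geq i$ choose $x_j\in\fn'_j$ with $\eta(x_j)=1$ if possible, and let $x_j=0$ otherwise. Let $p$ be large and let $A_\alpha$ be the coefficients of $g'_p$. By (N), $\eta(A_\alpha)\in\Z_p$ for $|\alpha|\geq i$. So the adapted polynomial
$$\lambda_p(n)=\sum_{|\alpha|\geq i}n^\alpha\eta(A_\alpha)x_{|\alpha|}$$
takes values in $\Lambda_p$. For $|\alpha|\geq i$, the coefficient of $n^\alpha$ in $g'_p\lambda_p^{-1}$ is $A_\alpha-\eta(A_\alpha)x_{|\alpha|}$ plus terms in the spaces $[\fn'_a,\fn'_b]\otimes\Q_p$ with $a+b=|\alpha|$. It is annihilated by $\eta$. Thus $g'_p\lambda_p^{-1}$ is adapted to $\fn''$, contrary to minimality.
\end{proof}

\section{Skew products with solenoids}\label{sol:sec}

Let $H$ be a countable abelian group. We consider the following data.
\begin{enumerate}
\item[(D1)] For every prime $p$, a surjection $H\to H_p$ onto a $p$-group of bounded exponent, and an ergodic $H_p$-system $(B_p,\mu_p)$.
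\item[(D2)] A nilpotent rational Lie algebra $\fn$ and compact open subgroups $K_p\subseteq\Lambda_p\subseteq M_p$ of $N(\Q_p)$, such that $K_p$ is normal in $M_p$ and $\prod_p\Lambda_p$ is a compact open subgroup of $N(\A_f)$.
\item[(D3)] Measurable maps $F_p:B_p\to M_p/K_p$ such that for each $h\in H$ and almost all $p$, the function $F_p^{-1}\cdot(F_p\circ T_h)$ takes values in $\Lambda_p/K_p$.
\end{enumerate}

Let $B=\prod_pB_p$ and $\mu_B=\prod_p\mu_p$. For every finite set $E$ of primes, $H$ maps onto $\prod_{p\in E}H_p$, because the exponents are coprime. Averaging over one $H_p$ at a time, we see that $\mu_B$ is the only $H$-invariant measure with marginals $\mu_p$. In particular it is ergodic.

Let $K=\prod_pK_p$ and
$$S=N(\Q)\backslash N(\A)/K,$$
and let $m_S$ be the image on $S$ of the Haar probability measure of $N(\Q)\backslash N(\A)$. The space $S$ is an inverse limit of finite covers of a nilmanifold, that is, a solenoid of the kind studied in \cite{HL}. The elements of $N(\A)$ whose $p$-components lie in $M_p$ normalize $K$, so they act on $S$ from the right. We let $B\times_FS$ denote $B\times S$ with the action
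$$T_h(b,s)=\Big(T_hb,\ s\cdot\big(F_p(b_p)^{-1}F_p(T_hb_p)\big)_p\Big).$$
This action preserves $\mu_B\times m_S$ and commutes with the right action of $N(\R)$.

If $\fn'\subseteq\fn$ is a subalgebra, then intersecting the groups in (D2) with $N'(\Q_p)$ gives a solenoid $S'$. The natural map $S'\to S$ is injective. Indeed, if $y=rx\kappa$ with $x,y\in N'(\A)$, $r\in N(\Q)$ and $\kappa\in K$, then the real components show that $r\in N'(\Q)$, and hence $\kappa\in N'(\A_f)$. We regard $S'$ as a closed subset of $S$.

\subsection{Ergodicity}
We identify $\Q_p/\Z_p$ with the $p$-primary part of $\Q/\Z\subseteq\T$. The next proof adapts arguments of Parry \cite{Par} and Furstenberg \cite{Fur}.

\begin{prop}\label{unique}
Suppose that the following holds for every non-zero linear form $\xi:\fn\to\Q$ which vanishes on $[\fn,\fn]$ and maps each $K_p$ into $\Z_p$: the functions $\xi\circ F_p:B_p\to\Q_p/\Z_p$ are polynomials of degree at most $k$, and infinitely many of them are non-constant. Then $\mu_B\times m_S$ is the only invariant measure on $B\times_FS$ which projects to $\mu_B$. In particular it is ergodic.
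\end{prop}

\begin{proof}
We use induction on $\dim\fn$, the case $\fn=0$ being trivial. Let $\fz$ be the last non-zero term of the lower central series of $\fn$. The compact abelian group $Z=(\fz\otimes\A)/\fz$ acts on $S$ and commutes with $H$ and with $N(\R)$. The quotient $S/Z$ is a solenoid for $\fn/\fz$, and the induction hypothesis applies to it. Hence, if $\nu$ is invariant and projects to $\mu_B$, the average of its $Z$-translates is $\mu_B\times m_S$. If the latter measure is ergodic, then almost every translate equals it, and so does $\nu$. It is therefore enough to prove ergodicity.

If ergodicity fails, there is a non-zero invariant function $f$ which transforms under $Z$ by a non-trivial character. Functions which are invariant under both $H$ and $Z$ are constant, so we may assume that $|f|=1$. For the same reason $f(b,sa)\overline{f(b,s)}$ is constant for each $a\in N(\R)$. Thus $f$ is fixed by the commutator subgroup of $N(\R)$. If $\fn$ is not abelian, this subgroup contains $\fz\otimes\R$, which is dense in $Z$, and we have a contradiction.

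Now let $\fn$ be abelian. By the description of the characters of $\A/\Q$,
$$f(b,[x])=e\Big(u(b)+\sum_p\xi(x_p)-\xi(x_\infty)\Big)$$
for some $\xi$ as in the statement and some $u:B\to\T$. Invariance means that
\begin{equation}\label{cob}
\Delta_hu=-\sum_p\Delta_h(\xi\circ F_p).
\end{equation}
The sum is finite by (D3), since $\xi(\Lambda_p)\subseteq\Z_p$ for almost all $p$. So $\Delta_hu$ is a polynomial of degree at most $k$. Approximate $u$ within $\varepsilon$ in $L^1$ by a function of finitely many coordinates $(b_p)_{p\in E}$, and let $H'$ be the kernel of $H\to\prod_{p\in E}H_p$. For $h\in H'$ we have $\int\|\Delta_hu\|\leq2\varepsilon$. If $\varepsilon$ is small, then $\Delta_hu$ is constant by (A4). These constants form a subgroup of $\T$ within $2\varepsilon$ of $0$, so they vanish. The terms in \eqref{cob} lie in different primary parts of $\Q/\Z$, so each of them vanishes for $h\in H'$. But $H'$ maps onto $H_p$ for $p\notin E$. Hence $\xi\circ F_p$ is constant for all these $p$, a contradiction.
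\end{proof}

\subsection{The cubic measures}
We now add one more assumption.
\begin{enumerate}
\item[(D4)] The algebra $\fn$ is filtered, each $H_p$ is a quotient of $\Z^{(I_p)}$, and there is an irrational family $g_p:\Z^{(I_p)}\to M_p$, given for all $p$, such that $\bar g_p=g_pK_p$ is a function on $H_p$. For almost every $b\in B_p$, the function $h\mapsto F_p(T_hb)$ on $H_p$ is a pointwise limit of translates of $\bar g_p$.
\end{enumerate}
Let $S^{\cu l}\subseteq S^{[l]}$ be the solenoid of the subalgebra $\fn^{\cu l}$ of $\fn^{[l]}$, where $[l]$ denotes the Cartesian power indexed by $\{0,1\}^l$.

\begin{prop}\label{cubic}
Assume \textup{(D1)--(D4)}. Then $\mu=\mu_B\times m_S$ is ergodic, it is the only invariant measure on $B\times_FS$ which projects to $\mu_B$, and
$$\mu^{[l]}=\Big(\prod_p\mu_p^{[l]}\Big)\times m_{S^{\cu l}}\qquad\text{for every }l\geq0.$$
\end{prop}

\begin{proof}
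By (A1), each $(B_p^{[l]},\mu_p^{[l]})$ is an ergodic $H_p^{l+1}$-system. Put $F_p^{[l]}(\mathbf b)=(F_p(b_\omega))_\omega$. Apply the last part of (A1) to the map $b\mapsto(F_p(T_hb))_{h\in H_p}$. It shows that along almost every $H_p^{l+1}$-orbit, $F_p^{[l]}$ is a pointwise limit of translates of
$$(h_0,\dots,h_l)\mapsto(\bar g_p(h_0+\omega\cdot h))_\omega.$$
In particular, $F_p^{[l]}$ takes values in the image of $M_p^{[l]}\cap N^{\cu l}(\Q_p)$. So we have data (D1)--(D3) for the group $H^{l+1}$ and the algebra $\fn^{\cu l}$.

Let $\xi$ be a form on $\fn^{\cu l}$ as in Proposition \ref{unique}. Along almost every orbit, $\xi\circ F_p^{[l]}$ is a limit of translates of the polynomial \eqref{cubepoly}, taken modulo $\Z_p$. The differences of top order of a polynomial are constants, so such a limit has the same degree. By irrationality, this degree is positive for infinitely many $p$. Thus Proposition \ref{unique} applies to $B^{[l]}\times S^{\cu l}$.

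The case $l=0$ gives the first two assertions. For general $l$, the measure $\mu^{[l]}$ is $H^{l+1}$-invariant. Its projection to $B^{[l]}$ has marginals $\mu_p^{[l]}$, so it is their product. The $S$-coordinates of $(T_{\omega\cdot h}(b,s))_\omega$ form a point of $S^{\cu l}$ by (D4), so by (A1) the measure $\mu^{[l]}$ is carried by $B^{[l]}\times S^{\cu l}$. The formula now follows from uniqueness.
\end{proof}

\section{The identification with a quotient of the Host--Kra group}\label{id:sec}

\begin{prop}\label{identify}
Assume \textup{(D1)--(D4)}. Assume also that every $B_p$ is as in Corollary \ref{grouplike} and that every $K_p$ is an additive subgroup. Then $Y=(B\times_FS,\mu)$ is a $k$-step Host--Kra quotient.
\end{prop}

\begin{proof}
\textit{Step 1: a transitive group.} The space $B$ is a totally disconnected compact abelian group. The nilpotent Polish group $\mN=B\times(N(\R)\times\prod_p\Lambda_p)$ acts continuously on $Y$ by $(u,x)(b,s)=(b+u,sx^{-1})$. The action is transitive because $N(\Q)$ is dense in $N(\A_f)$. For any side of $\{0,1\}^l$, the tuple which equals $x$ on that side and $0$ elsewhere belongs to $N^{\cu l}(\A)$. So by Proposition \ref{cubic}, Corollary \ref{grouplike} and (A3), $\mN$ acts by elements of $\mG(Y)$.

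\medskip
\textit{Step 2: on the support of $\mu^{[k+1]}$, the coordinate $y_0$ is determined by the others.} For the $B$-component this is part of Corollary \ref{grouplike}. For the $S$-component, let $x,x'\in N^{\cu{k+1}}(\A)$ satisfy $x'_\omega\in N(\Q)x_\omega K$ for $\omega\neq0$. Let $r=x'_\infty x_\infty^{-1}\in N^{\cu{k+1}}(\R)$. Then $r_\omega$ is rational for $\omega\neq0$. Since the alternating sum of $r$ vanishes, $r$ is rational. Similarly $\kappa=x^{-1}r^{-1}x'\in N^{\cu{k+1}}(\A)$ has $\kappa_\omega\in K$ for $\omega\neq0$. Since $K$ is an additive group, $\kappa_0\in K$, as required.

By (A2) and (A3), $Y$ is of order $<k+1$ and $\mG(Y)$ is a $k$-step nilpotent Polish group.

\medskip
\textit{Step 3: $\mG(Y)$ acts continuously.} We use dual functions, as in \cite{HKM}. By Step 2 and the Stone--Weierstrass theorem, every $f\in C(Y)$ is an $L^\infty$-limit of linear combinations of functions
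$$\mathcal D=\mathbb E_{\mu^{[k+1]}}\Big(\prod_{\omega\neq0}f_\omega(y_\omega)\,\Big|\,y_0\Big),\qquad|f_\omega|\leq1.$$
For $\omega\neq0$ the coordinates $y_0$ and $y_\omega$ are independent, since $H$ is ergodic and can be applied on a side which contains only one of the two vertices. For $t\in\mG(Y)$, the function $\mathcal D\circ t$ is obtained by replacing every $f_\omega$ by $f_\omega\circ t$. Therefore $\|\mathcal D\circ t-\mathcal D\|_{L^\infty}\leq\sum_\omega\|f_\omega\circ t-f_\omega\|_{L^1}$, and so
\begin{equation}\label{cont}
\|f\circ t-f\|_{L^\infty}\to0\quad\text{as }t\to\mathrm{id}\text{ in }\mG(Y).
\end{equation}
For $t_0\in\mG(Y)$, the function $f\circ t_0$ also satisfies \eqref{cont}. By Lemma \ref{equicont}, applied to $\mN$, it is continuous. Thus $\mG(Y)$ acts on the algebra $C(Y)$, and this action is strongly continuous. By Gelfand duality it comes from a jointly continuous action on $Y$. By Step 1 and the theorem of Effros \cite{Eff}, $Y\cong\mG(Y)/\Gamma$, where $\Gamma$ is the stabilizer of a point $y_*$.

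\medskip
\textit{Step 4: the dimension.} Let $S_j$ be the quotient of $N(\Q)\backslash N(\A)$ by $\prod_{p\leq j}K_p\times\prod_{p>j}\Lambda_p$. By \eqref{adelic} it is a nilmanifold of $N(\R)$, and $S$ is the inverse limit of the $S_j$. Let $\pi_j:Y\to S_j$ be the projection. Since $N^{\cu l}(\Q)$ is dense in $N^{\cu l}(\A_f)$, the map $\pi_j$ sends $\mu^{[l]}$-almost every point to a cube. So does $\pi_j\circ t$ for $t\in\mG(Y)$.

We claim that for fixed $j$ and for $t$ close to the identity,
\begin{equation}\label{rigid}
\pi_j\circ t=a(t)\pi_j,\qquad\text{where }a(t)\in N(\R)\text{ and }a(t)\to0\text{ as }t\to\mathrm{id}.
\end{equation}
This is the usual rigidity of nilspace morphisms (compare \cite{ACS}). Suppose that \eqref{rigid} holds modulo $N_i(\R)$. Then modulo $N_{i+1}(\R)$ the two sides differ by a map $v:Y\to\T_i$, which tends to $0$ uniformly as $t\to\mathrm{id}$. By (C) and (A4), $v$ is a polynomial of degree at most $i$, and hence it is constant once it is small. We absorb this constant in $a(t)$. The claim follows by induction on $i$.

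Let $\mathcal K=\{t\in\mG(Y):\pi_1\circ t=\pi_1\}$. If $t$ belongs to $\Gamma$ or to $\mathcal K$, then $a(t)$ fixes $\pi_1(y_*)$. So if $t$ is close enough to the identity, $a(t)=0$ and $\pi_j\circ t=\pi_j$. Also, any given locally constant function on $Y$ is fixed by all $t$ close to the identity. These functions and the $\pi_j$ separate points. Hence in each of $\Gamma$ and $\mathcal K$ the open subgroups have trivial intersection, and both groups are totally disconnected.

By \eqref{rigid}, the subgroup $\mG'=\{t:\pi_1\circ t=a\pi_1\text{ for some }a\in N(\R)\}$ is open. The map $t\mapsto a$ is a continuous homomorphism from $\mG'$ onto the quotient of $N(\R)$ by the kernel of its action on $S_1$. Its kernel is $\mathcal K$. By the open mapping theorem $\mG'/\mathcal K$ is a Lie group, so $\mG'$ is finite dimensional. Finally, the products of $\mG'$ with the terms of the upper central series of $\mG(Y)$ form a finite chain of open subgroups, each normal in the next. The quotients are discrete, so $\mG(Y)$ is finite dimensional.
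\end{proof}

\section{Proof of Theorem \ref{main}, Part I}\label{part1}

We prove that (iii) implies (i). Let $E_0$ be the finite set of primes $p$ such that $p\leq k$ or $\sigma_p$ does not lift. For $p\in E_0$ let $H_p=G_p$, with the map $\sigma_p$. For $p\notin E_0$ let $H_p=G_p^{(k-1)}$ and fix a lift $H\to H_p$. This lift is onto, since it is onto modulo $q_p$ and $H_p$ has bounded exponent.

Let $X$ be an ergodic $G$-system of order $<k+1$. Take the model and the maps $\psi^i:X\to N^i(\R)/\Lambda^i$, $i\geq1$, of Theorem \ref{model}, and a point $x_0$ with dense orbit. After a left translation we may assume that $\psi^i(x_0)=\Lambda^i$. Apply Lemma \ref{local} to $\varphi^i(\gamma)=\psi^i(T_\gamma x_0)$ to obtain $g_p^i$ and $\varphi_p^i$.

\subsection{The main objects}
For each $i$ choose a finite set $E_i\supseteq E_0$ outside which $\Lambda_p^i$ is a Lie lattice. We define groups $K_p^i\subseteq\Lambda_p^i\subseteq M_p^i$ and maps $f_p^i:H_p\to M_p^i/K_p^i$.
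\begin{itemize}
\item If $p\notin E_i$, let $M_p^i$ be given by Lemma \ref{key}, let $K_p^i=q_p^{k-1}M_p^i$ and let $f_p^i=g_p^iK_p^i$. This is a function on $H_p$ by Remark \ref{period}.
\item If $p\in E_i$, let $M_p^i=\Lambda_p^i$ and let $f_p^i$ be trivial. Let $K_p^i$ be an open normal subgroup of $\Lambda_p^i$ which is also an additive subgroup and which fixes each of the finitely many values of $\varphi_p^i$. For example, one can take $p^jL$, where $L$ is a $\Z_p$-lattice invariant under conjugation by $\Lambda_p^i$ and $j$ is large.
\end{itemize}
Let $S^i$ be the corresponding solenoid.

We use the superscript $\leq n$ for direct products over $i\leq n$. For each $n$, Lemma \ref{irrational} applied to $(g_p^{\leq n})_p$ gives a filtered algebra $\tilde\fn^n\subseteq\fn^{\leq n}$ and an irrational family $(\tilde g_p^n)_p$. There is a finite set $\tilde E_n\supseteq E_1\cup\dots\cup E_n$ outside which $\tilde g_p^n\Lambda_p^{\leq n}=g_p^{\leq n}\Lambda_p^{\leq n}$. For $p\in\tilde E_n$ we set $\tilde g_p^n=0$. In all cases $\tilde g_p^n$ takes values in $M_p^{\leq n}$, and $\tilde f_p^n=\tilde g_p^nK_p^{\leq n}$ is a function on $H_p$ by Remark \ref{period}.

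For fixed $p$ we now have countably many functions $f_p^i$, $\varphi_p^i$, $\tilde f_p^n$ on $H_p$, each with finitely many values. Regard them as one point $w_p$ in a compact product space, and let $W_p$ be the closure of its orbit under translations by $H_p$. Evaluation at $0$ gives continuous functions $F_p^i$, $\Phi_p^i$, $\tilde F_p^n$ on $W_p$. The identities
\begin{equation}\label{compat}
F_p^i\Lambda_p^i=\Phi_p^i\quad(p\notin E_i),\qquad\tilde F_p^n\Lambda_p^{\leq n}=F_p^{\leq n}\Lambda_p^{\leq n}\quad(p\notin\tilde E_n)
\end{equation}
hold on the orbit of $w_p$, and so everywhere. Likewise $\Phi_p^i\circ T_h=\Phi_p^i$ when $\sigma_p(h)=0$, which for a given $h$ is the case for almost all $p$. Therefore $(F_p^i)_p$ and $(\tilde F_p^n)_p$ satisfy the condition in (D3) at every point.

With any ergodic measure, $W_p$ is of order $<k+1$. By (A1) and (A2), it suffices to check that the value of each of our functions at one vertex of a $(k+1)$-dimensional parallelepiped in $H_p$ is determined by its values at the other vertices. For $f_p^i$ and $\tilde f_p^n$ this holds because they are trivial or are polynomials of degree at most $k$ into an additive group. For $\varphi_p^i$ it follows from (C), since $\varphi_p^i(\gamma)$ and $\varphi^i(\gamma)$ determine each other for $\gamma\in G_p$.

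\subsection{The extension}
Let $W=\prod_pW_p$. The group $H$ acts continuously on $W\times\prod_iS^i$, by the skew product defined by $(F_p^i)_p$ in the $i$-th coordinate. Let $o$ be the point whose coordinates are $(w_p)_p$ and the identity cosets, and let $\Omega$ be its orbit closure. Using \eqref{adelic}, define
$$\Psi^i:\Omega\to N^i(\R)/\Lambda^i,\qquad\Psi^i(w,s)=\big[s^i\cdot(\Phi_p^i(w))_{p\in E_i}\big].$$
This map is well defined by the choice of $K_p^i$ for $p\in E_i$, and it is continuous. By \eqref{compat} and Lemma \ref{local}(b),
$$\Psi^i(T_ho)=\big[(0,(\varphi_p^i(\sigma_ph))_p)\big]=\psi^i(T_{\sigma h}x_0).$$
Since $(\psi^i)_i$ is an embedding of $X$, the map $T_ho\mapsto T_{\sigma h}x_0$ extends to a continuous equivariant surjection $\Omega\to X$. As $H$ is amenable, the measure of $X$ lifts to an ergodic invariant measure $\nu$ on $\Omega$.

The marginal $\nu_p$ of $\nu$ on $W_p$ is ergodic, so $\nu$ projects to $\prod_p\nu_p$ on $W$. Let $B_p$ be the extension of the $H_p$-system $(W_p,\nu_p)$ given by Corollary \ref{grouplike}, and let $B=\prod_pB_p$. We regard functions on $W$ as functions on $B$. Let $Y$ be a typical ergodic component of the relatively independent joining of $B$ and $(\Omega,\nu)$ over $W$. We view it as an ergodic measure on $B\times\prod_iS^i$ which projects to $\mu_B$ and to $\nu$. Then $Y$ is a $\sigma$-extension of $X$, and it is the inverse limit of its projections $Y_n$ to $B\times S^{\leq n}$.

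It remains to show that $Y_n$ is a $k$-step Host--Kra quotient. By \eqref{compat}, the formula
$$(w,s)\mapsto\Big(w,\ s\cdot\big(F_p^{\leq n}(w)^{-1}\tilde F_p^n(w)\big)_p\Big)$$
defines a homeomorphism of $W\times S^{\leq n}$. It fixes the image of $o$, and it conjugates the skew product defined by $F^{\leq n}$ to the one defined by $\tilde F^n$. Let $\tilde S^n\subseteq S^{\leq n}$ be the solenoid of $\tilde\fn^n$. The closed set $W\times\tilde S^n$ is invariant under the second skew product and contains the image of $o$, so it contains the image of $\Omega$. The same formula therefore identifies $Y_n$ with an invariant measure on $B\times_{\tilde F^n}\tilde S^n$ which projects to $\mu_B$. Conditions (D1)--(D4) hold for this skew product by construction. By Proposition \ref{cubic} the measure is the product measure, and Proposition \ref{identify} completes the proof. \qed

\section{Proof of Theorem \ref{main}, Part II}\label{part2}

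We assume that (iii) fails and show that (ii) fails. We first express the failure of lifting in terms of torsion.

\begin{lem}\label{witness}
If $\sigma_p$ does not lift to $G_p^{(k-1)}$, then there is $h\in H$ such that $\sigma(h)\in G_p$ has order $v>1$ and $(q_p^{k-2}v/p)h=0$. In particular $k\geq3$.
\end{lem}

\begin{proof}
Write $q=q_p$. The group $H/q^{k-1}H$ is a direct sum of cyclic groups. Let $x\in H$ represent a generator of a summand of order $c$, and let $v$ be the order of $\sigma_p(x)$. Then $\sigma_p(x)$ is divisible by $q/v$, so it has a lift to $G_p^{(k-1)}$ which is annihilated by $q^{k-2}v$. If every summand had $v=1$ or $c\geq q^{k-2}v$, we could lift $\sigma_p$. So for some summand, $v>1$ and $c$ divides $q^{k-2}v/p$. Write $cx=q^{k-1}x'$ and let $h=x-(q^{k-1}/c)x'$. Then $ch=0$, and so $\sigma(h)\in G_p$. The element $(q^{k-1}/c)\sigma_p(x')$ is annihilated by $v/p$, so $\sigma(h)$ has order $v$.
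\end{proof}

\subsection{The example}
Divide the primes at which $\sigma_p$ does not lift into two infinite sets $P_0$ and $P_1$. For each of these primes take $h_p$ and $v_p$ as in Lemma \ref{witness}. Let
$$D=\sum_{p\in P_0\cup P_1}\frac1{q_p}\Z\subseteq\Q.$$
The element $\sigma(h_p)$ is $q_p/v_p$ times an element of order $q_p$. Hence there is a surjective homomorphism $\tau:G\to D/\Z$ with $\tau\sigma(h_p)=1/v_p$ for all $p\in P_0\cup P_1$.

Let $\chi:\Q\to\T$ be reduction modulo $1$ followed by the projection of $\Q/\Z$ onto the sum of its $\ell$-primary parts, $\ell\in P_1$. Let $V\subseteq\T^D$ be the compact set of functions $\theta$ such that
$$\Delta_{d_1}\cdots\Delta_{d_k}\theta=\chi(d_1\cdots d_k)\qquad\text{for all }d_1,\dots,d_k\in D.$$
It contains $d\mapsto\chi(d^k/k!)$. The group $D$ acts on $\R\times V$ by $d\cdot(a,\theta)=(a+d,\theta(\cdot+d))$. The quotient
$$X=(\R\times V)/\Z$$
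is a compact metrizable space on which $D/\Z$ acts, and $G$ acts on it through $\tau$. We give $X$ any ergodic invariant measure.

\begin{lem}
The system $X$ is of order $<k+1$.
\end{lem}

\begin{proof}
Let $C$ be the compact set of all $(a_\omega,\theta_\omega)_\omega\in([0,k+2]\times V)^{[k+1]}$ such that $\omega\mapsto a_\omega$ is affine and $\sum_\omega(-1)^{|\omega|}\theta_\omega(d_\omega)=0$ for every affine map $\omega\mapsto d_\omega\in D$. By (A1), $\mu^{[k+1]}$ is carried by the image of $C$. Suppose that the images of two points of $C$ agree for $\omega\neq0$. Then $n_\omega=a'_\omega-a_\omega$ is affine and is an integer for $\omega\neq0$, and hence also for $\omega=0$. We have $\theta'_\omega=\theta_\omega(\cdot+n_\omega)$ for $\omega\neq0$, and the alternating sums give the same equality for $\omega=0$. Now apply (A2).
\end{proof}

\subsection{A covering space}
Let $Y$ be an ergodic $H$-system with a function $\alpha:Y\to\T$ such that $\Delta_h\alpha=\tau\sigma(h)$. Since $D/\Z$ is dense, $\alpha$ is uniformly distributed. Put
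$$\hat Y=\{(y,a)\in Y\times\R:a+\Z=\alpha(y)\},\qquad\hat H=\{(h,d)\in H\times D:d+\Z=\tau\sigma(h)\}.$$
We give $\hat Y$ the infinite measure for which every sheet $\{j\leq a<j+1\}$ is a copy of $Y$. The group $\hat H$ acts by $(h,d)(y,a)=(T_hy,a+d)$ and preserves this measure. Let $d:\hat H\to D$ be the second coordinate, which is onto, and let $z=(0,1)\in\hat H$. A $z$-invariant function on $\hat Y$ is a function on $Y$, so the $\hat H$-invariant functions are constant.

\begin{lem}\label{small}
For every $r\geq0$ there are $\varepsilon_r,C_r>0$, independent of $Y$, with the following property. Let $f:\hat Y\to\T$ be a polynomial of degree at most $r$ for $\hat H$, and let $\delta=\int_{|a|\leq r+1}\|f\|\leq\varepsilon_r$. Then $f(y,a)=Q(a)$ modulo $1$, for a real polynomial $Q$ of degree at most $r$ whose coefficients are bounded by $C_r\delta$.
\end{lem}

\begin{proof}
For $r=0$ the function $f$ is constant. For $r\geq1$, the function $\Delta_{x_1}\cdots\Delta_{x_r}f$ is a constant which is additive in each $x_i\in\hat H$. Let $U=\{x\in\hat H:|d(x)|\leq1\}$. Integrating over $0\leq a<1$, we see that for $x_1,\dots,x_r\in U$ this constant is represented by a real number $\beta(x_1,\dots,x_r)$ of absolute value at most $2^r\delta$. If $\varepsilon_r$ is small, then $\beta$ is additive in each variable as long as the arguments stay in $U$.

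Fix all the variables but one. Since $\beta$ is bounded, it vanishes on the subgroup $\ker d$, and so it is a function of $d(x)\in D\cap[-1,1]$. If $j/n\in D$ is in lowest terms then $1/n\in D$, so additivity shows that this function is linear. Thus $\beta=c\,d(x_1)\cdots d(x_r)$ with $|c|\leq2^r\delta$. Since $U$ generates $\hat H$, the function $f-ca^r/r!$ has degree at most $r-1$, and we conclude by induction.
\end{proof}

Now let $\pi:Y\to X$ be a $\sigma$-extension, and let $\alpha(y)$ be the first coordinate of $\pi(y)$ modulo $1$. For $(y,a)\in\hat Y$, the point $\pi(y)$ has a unique representative of the form $(a,\theta)$. We set $\Theta(y,a)=\theta(0)$. Then $\Theta(x\cdot(y,a))=\theta(d(x))$ for $x\in\hat H$. So $\Theta$ is invariant under $\ker d$, and
\begin{equation}\label{top}
\Delta_{x_1}\cdots\Delta_{x_k}\Theta=\chi\big(d(x_1)\cdots d(x_k)\big).
\end{equation}

\begin{lem}\label{finite}
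If $Y$ is the inverse limit of a sequence of factors $Y_n$, then $X$ is a factor of $Y_n$ for some $n$.
\end{lem}

\begin{proof}
The conditional expectation of the eigenfunction $e(\alpha)$ on $Y_n$ is a multiple of $e(\alpha)$, and it is non-zero for large $n$. For such $n$, the function $\alpha$ is measurable with respect to $Y_n$. Let $\lambda_n$ be the relatively independent self-joining of $Y$ over $Y_n$. On the covering space of almost every ergodic component of $\lambda_n$, the function
$$f(y,y',a)=\Theta(y',a)-\Theta(y,a)$$
is a polynomial of degree at most $k-1$, by \eqref{top}. By the martingale theorem,
\begin{equation}\label{mart}
\int_{|a|\leq k}\|f\|\,d\lambda_n\to0\qquad\text{as }n\to\infty.
\end{equation}

Let $\mathcal Q$ be the group of real polynomials of degree at most $k-1$ modulo the integer constants. It acts on $X$ by $Q\cdot(a,\theta)=(a,\theta+Q(a+\cdot))$. This action is continuous and free, and it commutes with $G$. By \eqref{mart} and Lemma \ref{small}, for large $n$ we have $\pi(y')\in\mathcal Q\cdot\pi(y)$ with $\lambda_n$-probability greater than $1/2$.

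Fix such an $n$. Let $\eta_y$ be the image under $\pi$ of the conditional measure on the fiber of $Y\to Y_n$ through $y$. The measure $A\mapsto\eta_y(A\cdot\pi(y))$ on $\mathcal Q$ is an invariant function of $y$. So it equals a fixed measure $\rho$ almost everywhere, and $\rho(\mathcal Q)>1/2$. For $\lambda_n$-almost every $(y,y')$, the measure $\eta_y=\eta_{y'}$ gives mass greater than $1/2$ to each of the orbits of $\pi(y)$ and $\pi(y')$. Hence $\pi(y')=Q\cdot\pi(y)$ for some $Q$, and $\rho$ is invariant under translation by this $Q$. But $\rho$ is also the distribution of $Q$. It is therefore the Haar measure of a compact subgroup of $\mathcal Q$, that is, of a closed subgroup of the constants $\T$.

The mean of $\|\cdot\|$ over a non-trivial closed subgroup of $\T$ is at least $2/9$. By \eqref{mart}, the subgroup is trivial for large $n$. Then $\pi(y)=\pi(y')$ for $\lambda_n$-almost every pair, which proves the lemma.
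\end{proof}

\subsection{Equicontinuous eigenfunctions}
By Lemma \ref{finite}, the next proposition completes the proof of Theorem \ref{main}.

\begin{prop}
No $\sigma$-extension of $X$ is a translational system.
\end{prop}

\begin{proof}
Suppose that $Y=\mG/\Gamma$ is such an extension. By Lemma \ref{unipotent}, $\alpha$ is a polynomial for the whole group $\mG$. So the functions $\Delta_t\alpha$, $t\in\mG$, are polynomials of bounded degree for $H$. By (A4) they are constant for $t$ close to the identity. Let
$$\hat\mG=\{(t,c)\in\mG\times\R:\Delta_t\alpha=c+\Z\text{ almost everywhere}\}.$$
This nilpotent group acts on $\hat Y$, up to null sets, by $(t,c)(y,a)=(ty,a+c)$. It contains the image of $\hat H$, and $z$ is central in it. Every $t$ close to the identity has a lift $\hat t=(t,c)$ with $c\to0$ as $t\to\mathrm{id}$.

By Lemma \ref{unipotent} again, $\Theta$ belongs to the group $\mathcal P$ of polynomials of degree at most $r$ for $\hat\mG$, for some $r$. As $t\to\mathrm{id}$, the function $\Delta_{\hat t}\Theta$ tends to $0$ in measure on each sheet. By Lemma \ref{small}, for $t$ close to the identity,
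$$\Delta_{\hat t}\Theta=Q_t(a),$$
where $Q_t$ is a real polynomial whose coefficients tend to $0$. By \eqref{top}, $\Delta_z^k\Theta=0$. So the $k$-th difference of $Q_t$ with step $1$ is an integer constant, and this constant is $0$ for $t$ close to the identity. Hence $Q_t$ has degree at most $k-1$, and on a neighborhood of the identity we have
\begin{equation}\label{affine}
\Delta_{\hat t}\Delta_z^{k-2}\Theta=c_ta+c_t',\qquad\text{where }c_t,c_t'\in\R\text{ and }c_t\to0\text{ as }t\to\mathrm{id}.
\end{equation}

Fix $p\in P_0$ with $p>r$, and write $q=q_p$, $v=v_p$ and $n=q^{k-2}/p$. If $j$ is a power of $p$, then $j$ divides $\binom ji$ for $1\leq i\leq r$. Hence for $x\in\hat H$ we have the following identity of operators on $\mathcal P$, in which $A_{j,x}$ has integer coefficients:
\begin{equation}\label{binom}
\Delta_{jx}=jA_{j,x},\qquad A_{j,x}=\Delta_x+\sum_{i=2}^r\frac1j\binom ji\Delta_x^i.
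\end{equation}
Choose $x\in\hat H$ with $d(x)=1/q$, and define
$$\Phi=A_{q,x}^{k-2}\Theta,\qquad u_p=\Delta_{nz}\Phi.$$
Since $qx-z\in\ker d$, \eqref{binom} gives $q^{k-2}\Phi=\Delta_z^{k-2}\Theta$. By \eqref{top},
$$\Delta_{x'}u_p=\chi\big(d(x')\,n/q^{k-2}\big)=\chi\big(d(x')/p\big)\qquad(x'\in\hat H).$$
As $\chi(1/p)=0$, the function $u_p$ is $z$-invariant. Thus $e(u_p)$ is an eigenfunction of $Y$. Different primes $p,p'\in P_0$ give different eigenvalues, as one sees by taking $d(x')=1/\ell$, with $\ell\in P_1$ not dividing $p-p'$. So the functions $e(u_p)$ are orthonormal.

We now use the torsion element. The element $\hat h=(h_p,1/v)$ of $\hat H$ satisfies $nv\hat h=nz$, by Lemma \ref{witness}. Since $z$ is central and $nv=(v/p)q^{k-2}$, equations \eqref{binom} and \eqref{affine} give
$$\Delta_{\hat t}u_p=\Delta_{nz}\Delta_{\hat t}\Phi=nv\,A_{nv,\hat h}\Delta_{\hat t}\Phi=\frac vp\,A_{nv,\hat h}(c_ta+c_t')=\frac vp\cdot\frac{c_t}v=\frac{c_t}p.$$
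Therefore $\|e(u_p)\circ t-e(u_p)\|_{L^\infty}\leq2\pi|c_t|$ for all $p\in P_0$ with $p>r$, on a neighborhood of the identity which does not depend on $p$. By Lemma \ref{equicont}, this infinite orthonormal family is precompact in $C(Y)$, a contradiction.
\end{proof}

\appendix

\section{Notation and previous results}\label{background}

\subsection{Cubic measures}
Let $(X,\mu)$ be an ergodic $H$-system and $X^{[l]}=X^{\{0,1\}^l}$. The cubic measures are defined by $\mu^{[0]}=\mu$ and by letting $\mu^{[l+1]}$ be the relatively independent square of $\mu^{[l]}$ over the sets invariant under the diagonal action. A \emph{side} of $\{0,1\}^l$ is a face of codimension one. We write $d^{[l]}f(\mathbf x)=\sum_\omega(-1)^{|\omega|}f(x_\omega)$. The following facts are from \cite[Sections 3--5]{HK} and \cite{BTZ}, and they hold for all countable abelian groups.

\begin{enumerate}
\item[(A1)] The measures $\mu^{[l]}$ are compatible with factor maps and invariant under the symmetries of the cube. They are invariant and ergodic under the action $(x_\omega)\mapsto(T_{h_0+\omega\cdot h}x_\omega)$ of $H^{l+1}$. They are iterated limits of averages of the distributions of $(T_{\omega\cdot h}x)_\omega$. Consequently, if $f$ is a measurable map into a compact metric space and $(f(T_{\omega\cdot h}x))_\omega$ lies in a closed set $C$ for all $h\in H^l$ and almost every $x$, then $(f(x_\omega))_\omega\in C$ for $\mu^{[l]}$-almost every $\mathbf x$.
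\item[(A2)] $X$ is of order $<k+1$ if and only if $x_0$ is a function of the other coordinates $\mu^{[k+1]}$-almost everywhere.
\item[(A3)] The \emph{Host--Kra group} $\mG(X)$ consists of the invertible measure preserving maps which, when applied to the coordinates in any side, preserve $\mu^{[l]}$ for every $l$. It contains the $T_h$ and is Polish in the weak topology. It is $k$-step nilpotent if $X$ is of order $<k+1$.
\item[(A4)] A function $f:X\to\T$ is a polynomial of degree at most $r$ if and only if $d^{[r+1]}f=0$ almost everywhere. There is $\delta_r>0$, depending only on $r$, such that every such polynomial with $\int\|f\|\,d\mu<\delta_r$ is constant \cite[Lemma C.1]{BTZ}.
\end{enumerate}

\subsection{Nilspace models}

\begin{thm}\label{model}
Every ergodic $G$-system of order $<k+1$ has a compact metric model $X$, with a continuous action and a measure of full support, with the following property. There are continuous maps $\psi^i:X\to N^i(\R)/\Lambda^i$, $i\geq1$, into nilmanifolds as in Section \ref{poly:sec}, which separate points and for which every map $\gamma\mapsto\psi^i(T_\gamma x)$ is polynomial.
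\end{thm}

This combines three results. By \cite[Theorem 5.11]{CS}, the system is isomorphic to a compact $k$-step nilspace with its Haar measure, on which $G$ acts by translations. In particular the orbit maps are nilspace morphisms. By \cite{ACS} (see \cite[Theorem 2.7.3]{Can}), this nilspace is an inverse limit of compact $k$-step nilspaces of finite rank. By \cite[Theorem 1.1]{CGS2}, each of these has a continuous injective morphism into a filtered nilmanifold of degree at most $k$ with connected filtration groups. Passing to the universal cover of the group puts the nilmanifold in the form used in Section \ref{poly:sec}.

\subsection{Groups of bounded exponent}
Let $X'$ be an ergodic $H$-system and let $\rho:H\times X'\to U$ be a cocycle into a compact metrizable abelian group. Following \cite{JST3}, $\rho$ is \emph{exact} if for all $\xi\in\widehat U$ and $j\geq0$, the cocycle $d^{[j]}(\xi\circ\rho)$ is a coboundary on $(X')^{[j]}$ if and only if all the functions $\xi\circ\rho(h,\cdot)$ are polynomials of degree at most $j-1$. Here a polynomial of degree at most $-1$ is zero. The next result is contained in the technical form of the main theorem of \cite{JST3}.

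\begin{thm}[Jamneshan, Shalom and Tao]\label{tower}
Let $H$ be a countably infinite abelian group of bounded exponent. Every ergodic $H$-system of order $<k+1$ is a factor of an ergodic $H$-system
$$\mathrm{pt}\times_{\rho_1}U_1\times_{\rho_2}\dots\times_{\rho_s}U_s,$$
in which every $\rho_i$ is exact and is a polynomial of degree at most $k-1$.
\end{thm}

We need the following consequence.

\begin{cor}\label{grouplike}
Let $H$ be a countable abelian group of bounded exponent. Every ergodic $H$-system of order $<k+1$ is a factor of an ergodic $H$-system $B$ whose underlying probability space is a totally disconnected compact metrizable abelian group with its Haar measure, and such that:
\begin{enumerate}[(a)]
\item the translations of $B$ belong to $\mG(B)$;
\item $\sum_\omega(-1)^{|\omega|}b_\omega=0$ on the support of $\mu_B^{[k+1]}$.
\end{enumerate}
\end{cor}

\begin{proof}
If $H$ is finite, take $B=H$. Otherwise let $B=U_1\times\dots\times U_s$ be the system in Theorem \ref{tower}. Consider one step $X=X'\times_\rho U$ of the tower, and let $u:X\to U$ be the last coordinate. It is a polynomial of degree at most $k$. Multiplication by the exponent $q$ of $H$ lowers the degree of a non-constant polynomial, so $q^ku$ is constant. Hence $q^kU=0$, and $U$ is totally disconnected.

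For $j\geq1$ let $U^j$ be the annihilator of the set of $\xi\in\widehat U$ for which $\xi\circ u$ has degree at most $j-1$, and let $U^0=U$. Then $U^1=U$ and $U^{k+1}=0$. Let $C_l$ be the closed group of all $(\sum_J\omega_Ju_J)_\omega$ with $u_J\in U^{|J|}$. Both assertions follow, by induction along the tower, once we show that $\mu_X^{[l]}$ is the product of $\mu_{X'}^{[l]}$ and the Haar measure of $C_l$.

The $j$-fold differences of $u$ take values in $U^j$. So by (A1), $\mu_X^{[l]}$ is carried by $(X')^{[l]}\times C_l$, and it remains to prove invariance under $C_l$. It is enough to show, for $j\geq1$, that $\mu_X^{[j]}$ is invariant under adding an element $u_0\in U^j$ at one vertex. Indeed, this map commutes with the diagonal action, so its Cartesian powers preserve $\mu_X^{[l]}$ for $l\geq j$. Together with the symmetries of the cube, this gives invariance under $C_l$.

By the Cauchy--Schwarz--Gowers inequality, it suffices to show that $\|f\|_{U^j}=0$ whenever $f=f'\cdot e(\xi\circ u)$, with $f'\in L^\infty(X')$ and $\xi(u_0)\neq0$. Suppose not. Consider the product of the $f(x_\omega)$ over $\omega\in\{0,1\}^{j-1}$, conjugated when $|\omega|$ is odd. Its projection to the invariant functions on $X^{[j-1]}$ is non-zero. By the mean ergodic theorem, this projection has the form $\Psi\cdot e(d^{[j-1]}(\xi\circ u))$, where $\Psi$ is a function on $(X')^{[j-1]}$. Hence $d^{[j-1]}(\xi\circ\rho)$ is a coboundary on the invariant set $\{\Psi\neq0\}$. The action of $H^j$ in (A1) changes this cocycle only by coboundaries and is ergodic, so the cocycle is a coboundary on the whole space. By exactness $\xi\circ u$ has degree at most $j-1$, which contradicts $\xi(u_0)\neq0$.
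\end{proof}

\section{Some results about nilpotent groups}

Functions on which a group acts continuously in $L^\infty$ were used to construct topological models in \cite{JST1,Sh2}. We need to know that on a homogeneous space they are the continuous functions.

\begin{lem}\label{equicont}
Let a nilpotent Polish group $\mN$ act continuously and transitively on a compact metric space $Y$, preserving a probability measure $\mu$. Let $\mathcal F\subseteq L^\infty(\mu)$ be bounded, and suppose that
\begin{equation}\label{unif}
\sup_{f\in\mathcal F}\|f\circ t-f\|_{L^\infty}\to0\qquad\text{as }t\to\mathrm{id}.
\end{equation}
Then the elements of $\mathcal F$ have continuous representatives, and these form a precompact subset of $C(Y)$.
\end{lem}

\begin{proof}
By the theorem of Effros and compactness, for every neighborhood $\mathcal U$ of the identity, any two sufficiently close points $y,y'$ satisfy $y'\in\mathcal Uy$. Also $\mu$ has full support. So a bounded family of continuous functions which satisfies \eqref{unif} is equicontinuous, and hence precompact. It remains to show that a single function $f$ which satisfies \eqref{unif} is continuous. We use induction on the step of $\mN$; if $\mN$ is trivial, then $Y$ is a point.

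The center of $\mN$ acts equicontinuously, since $y'=ty$ implies $zy'=tzy$ for central $z$. Its closure $Z$ in the group of homeomorphisms of $Y$ is therefore a compact abelian group. It preserves $\mu$ and commutes with the transitive group $\mN$, so it acts freely. The induction hypothesis applies to the action of $\mN$ modulo its center on $Y/Z$.

Let $f_\xi$ be the Fourier component of $f$ for a character $\xi$ of $Z$. It satisfies \eqref{unif}. Since $Z$ acts freely, for every $y$ there is a continuous function $\phi$ which transforms by $\xi$ and has $\phi(y)\neq0$. The function $f_\xi\bar\phi$ is $Z$-invariant and satisfies \eqref{unif}, so it is continuous by induction. Thus $f_\xi$ is continuous near every point. Finally, convolve $f$ with an approximate identity on $Z$ which consists of non-negative trigonometric polynomials. The resulting functions are continuous, satisfy \eqref{unif} as a family, and converge to $f$ in $L^2$. A subsequence converges uniformly, so $f$ is continuous.
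\end{proof}

\begin{lem}\label{unipotent}
Let a nilpotent group $\mN$ act on a measure space by measure preserving maps, and let $\mathcal H$ be a subgroup whose invariant functions are constant. Then every $\T$-valued polynomial for $\mathcal H$ is a polynomial for $\mN$, possibly of higher degree.
\end{lem}

\begin{proof}
The products of $\mathcal H$ with the terms of the upper central series form a finite chain from $\mathcal H$ to $\mN$, each term normal in the next. So we may assume that $\mathcal H$ is normal. Then $\mN$ preserves the group $\mathcal P_j$ of polynomials of degree at most $j$ for $\mathcal H$, and it acts trivially on $\mathcal P_0=\T$. For $j\geq1$, taking $j$-fold differences embeds $\mathcal P_j/\mathcal P_{j-1}$ equivariantly in $\operatorname{Hom}((\mathcal H^{\mathrm{ab}})^{\otimes j},\T)$, where $\mN$ acts on the abelianization $\mathcal H^{\mathrm{ab}}$ by conjugation. Since $\mN$ is nilpotent, a power of the augmentation ideal of $\Z[\mN]$ annihilates $\mathcal H^{\mathrm{ab}}$. The same is then true of its tensor powers, of their duals, and so of each $\mathcal P_j$. This is the assertion.
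\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} E. Ackelsberg, A. Jamneshan and O. Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

\bibitem{ACS} O. Antol\'in Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem{BTZ} V. Bergelson, T. Tao and T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\mathbb F_p^\infty$}, Geom. Funct. Anal. 19 (2010), 1539--1596.

\bibitem{Can} P. Candela, \emph{Notes on compact nilspaces}, Discrete Anal. 2017, Paper No. 16.

\bibitem{CGS1} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{An inverse theorem for all finite abelian groups via nilmanifolds}, arXiv:2512.17468.

\bibitem{CGS2} P. Candela, D. Gonz\'alez-S\'anchez and B. Szegedy, \emph{A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds}, arXiv:2611.17567.

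\bibitem{CS} P. Candela and B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. 287 (2023); arXiv:1803.08758.

\bibitem{Eff} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem{Fur} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem{GT} B. Green and T. Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An Irregular Mind, Bolyai Soc. Math. Stud. 21, 2010, 261--334.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

\bibitem{HKbook} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. 224 (2010), 103--129.

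\bibitem{HL} S. Hurder and O. Lukina, \emph{The prime spectrum of solenoidal manifolds}, arXiv:2103.06825.

\bibitem{JST1} A. Jamneshan, O. Shalom and T. Tao, \emph{The structure of arbitrary Conze--Lesigne systems}, Comm. Amer. Math. Soc. 4 (2024), 182--229.

\bibitem{JST2} A. Jamneshan, O. Shalom and T. Tao, \emph{The structure of totally disconnected Host--Kra--Ziegler factors, and the inverse theorem for the $U^k$ Gowers uniformity norms on finite abelian groups of bounded torsion}, arXiv:2303.04860.

\bibitem{JST3} A. Jamneshan, O. Shalom and T. Tao, \emph{Polynomial towers and inverse Gowers theory for bounded-exponent groups}, arXiv:2601.00961.

\bibitem{Kh} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, London Math. Soc. Lecture Note Ser. 246, Cambridge Univ. Press, 1998.

\bibitem{Par} W. Parry, \emph{Dynamical systems on nilmanifolds}, Bull. London Math. Soc. 2 (1970), 37--40.

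\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Sh1} O. Shalom, \emph{Host--Kra theory for $\bigoplus_{p\in P}\mathbb F_p$-systems and multiple recurrence}, arXiv:2101.04613.

\bibitem{Sh2} O. Shalom, \emph{Host--Kra factors for $\bigoplus_{p\in P}\Z/p\Z$ actions and finite dimensional nilpotent systems}, arXiv:2105.00446.

\bibitem{Z} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. 20 (2007), 53--97.

\end{thebibliography}

\end{document}
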